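\documentclass[letterpaper]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\DD}{\mathscr{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
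\newtheorem{definition}[thm]{Definition}

\title[A Short Proof of Bulk Universality With Few Moments]{A Short Proof of Bulk Universality for Generalized Wigner Matrices With Few Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aggarwal's theorem that real generalized Wigner matrices with $2+\varepsilon$ moments have the bulk statistics of the Gaussian Orthogonal Ensemble (GOE), both for gaps at a fixed index and for correlation functions at a fixed energy. We also recover the underlying local semicircle law in a slightly stronger form. The main step is a lower tail estimate, which shows that all resolvent entries are bounded as soon as the imaginary part of the Stieltjes transform is bounded below. This estimate ignores the positions of the large entries, so no resampling, cluster analysis, or induction over minors is needed.
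\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Wigner--Dyson--Mehta conjecture asserts that the local eigenvalue statistics in the bulk of a large Wigner matrix depend only on its symmetry class. Its early proofs required rapidly decaying tails, and for real symmetric matrices this hypothesis was weakened to $4+\varepsilon$ moments in \cite{EKYY2}. Aggarwal \cite{A} then showed that $2+\varepsilon$ moments suffice. In that regime some entries of the normalized matrix may grow with its dimension, and most of \cite{A} is spent controlling their effect on the resolvent.

The aim of this paper is to reprove that theorem by an argument in which the large entries only have to be counted. We state the universality results in Section \ref{Model}, compare our proof with earlier work in Section \ref{Context}, and state the local law in Section \ref{LocalLaw}.

\subsection{The Model and Results}\label{Model}

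We work under exactly the hypotheses of \cite{A}.

\begin{definition}\label{wigner}
Fix $0<\varepsilon<1$, $0<c_1<1<C_1$, and $C_2>1$. An $N\times N$ real symmetric random matrix $\bH=\{h_{ij}\}$ is a \emph{generalized Wigner matrix} if the entries $\{h_{ij}\}_{i\le j}$ are independent and centered, and the following hold for all $i,j$, where $s_{ij}=\EE[h_{ij}^2]$.
\begin{enumerate}
\item[\textbf{A1.}] $c_1<Ns_{ij}<C_1$.
\item[\textbf{A2.}] $\big|\sum_{k}s_{ik}-1\big|<C_1N^{-\varepsilon}$.
\item[\textbf{A3.}] $\EE\big[|\sqrt N h_{ij}|^{2+\varepsilon}\big]<C_2$.
\end{enumerate}
\end{definition}

One example is the GOE matrix $\bW=\{w_{ij}\}$, whose entries are Gaussian with variances $\sigma_{ij}=(1+\one_{i=j})/N$. For a real symmetric matrix $\bM$, let $\lambda(\bM)=(\lambda_1,\dots,\lambda_N)$ list its eigenvalues in increasing order. If $\bM$ is random, its \emph{$k$-th correlation function} $p^{(k)}_{\bM}$ is the $k$-dimensional marginal of the symmetrized law of $\lambda(\bM)$, understood as a measure when there is no density. We write $\rsc(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$ for the semicircle density.

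The next two results are Theorems 1.6 and 1.7 of \cite{A}. In both, $\bH=\bH_N$ is a sequence of generalized Wigner matrices with fixed parameters, $k\ge1$ is fixed, and $F\in\mathcal C_0^\infty(\RR^k)$ is smooth and compactly supported.

\begin{thm}\label{gaps}
Fix $\kappa>0$ and positive integers $j_1,\dots,j_k$, and let $i=i_N\in[\kappa N,(1-\kappa)N]$. Set $\mathbf g(\bM)=\big(N(\lambda_i-\lambda_{i+j_1}),\dots,N(\lambda_i-\lambda_{i+j_k})\big)$. Then
\[
\lim_{N\to\infty}\Big(\EE\big[F(\mathbf g(\bH))\big]-\EE\big[F(\mathbf g(\bW))\big]\Big)=0.
\]
\end{thm}

\begin{thm}\label{correlations}
Fix $\kappa>0$ and $E_0\in[\kappa-2,2-\kappa]$. Then
\[
\lim_{N\to\infty}\int_{\RR^k}F(a)\,\big(p^{(k)}_{\bH}-p^{(k)}_{\bW}\big)\Big(E_0+\frac{a_1}{N\rsc(E_0)},\dots,E_0+\frac{a_k}{N\rsc(E_0)}\Big)\,da=0.
\]
\end{thm}

\subsection{Context}\label{Context}

Like \cite{A}, we follow the three-step strategy described in \cite{EY}. One proves a local semicircle law, deduces universality after a small GOE component is added, and then removes that component. For the second step we quote the same two theorems as \cite{A}, due to Landon--Yau \cite{LY} and Landon--Sosoe--Yau \cite{LSY}; see Proposition \ref{dbm}. They concern a deterministic matrix plus a GOE matrix, so heavy tails play no role in them. Apart from textbook facts, they are the only results we quote. The low moment assumption matters in the first and third steps, and we simplify both.

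For the first step, \cite{A} conditions on the positions of the large entries and shows that they form clusters of size $O(\log\log N)$. The Schur complement of each cluster is then computed asymptotically. This requires a local law for the matrix with the cluster removed, and so leads to a multiscale induction over a growing family of minors. The method was adapted to matrices with four moments in \cite{GNT}. We replace the asymptotic computation by a lower bound on the imaginary part of a $4\times4$ Schur complement. That bound holds for every choice of four rows, and it uses only the trace of the resolvent of the minor, which is deterministically close to the trace of the full resolvent.

Lower bounds on the imaginary part of a scalar Schur complement are not new. Erd\H{o}s--Schlein--Yau \cite{ESY} used them to bound the density of states for light-tailed entries. Aggarwal--Lopatto--Yau \cite[Section 6]{ALY} used them to bound the diagonal resolvent entries of L\'evy matrices, and Bourgade--Cipolloni--Henheik--Huang--Knowles \cite[Section 2.1]{BCHHK} used them for averaged delocalization in sparse graphs. Our Lemma \ref{smallball} is a small ball estimate of the kind studied in \cite{RV}. Aggarwal \cite[Section 6]{A} already uses that a block with positive imaginary part has a bounded inverse, however large its real part is. Our contribution is to combine these ideas into a direct bound on all resolvent entries, Proposition \ref{bounded}, which makes the conditioning and the induction unnecessary.

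For the third step, \cite{A} treats correlation functions by a Green function comparison theorem. For gaps it refers to an argument from \cite{HLY} based on level repulsion. We treat both at once with smoothed eigenvalues. This device is due to Landon--Lopatto--Marcinek \cite{LLM}, building on work of Knowles and Yin; our variant smooths the counting function with an arctangent and needs no rigidity estimate. The comparison itself is a form of the continuity estimate of Bourgade--Yau \cite[Lemma A.1]{BY}, which was first adapted to $2+\varepsilon$ moments in \cite{A}.

\subsection{The Local Semicircle Law}\label{LocalLaw}

For $z=E+\ii\eta$ with $\eta>0$, write $\bG=\{G_{ij}\}=(\bH-z)^{-1}$ and $m_{\bM}(z)=N^{-1}\Tr(\bM-z)^{-1}$. Let $m=m(z)$ be the Stieltjes transform of $\rsc$, so that $m^{-1}=-z-m$. Set
\[
\delta=\frac{\varepsilon}{10},\qquad \ell=(\log N)^2,\qquad \eta_0=\frac{\ell^5}{N},\qquad \Psi=\Psi(z)=N^{-\delta}+\frac1{\sqrt{N\eta}},
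\]
and $\DD_\kappa=\{E+\ii\eta:|E|\le2-\kappa,\ \eta_0\le\eta\le N\}$. Note that $\ell^2\Psi\to0$ uniformly on $\DD_\kappa$.

Following \cite{A}, call an index $i$ \emph{typical} if $\max_j|h_{ij}|\le N^{-\delta}$, and \emph{deviant} otherwise. Let $\bH^{ab,x}$ be the matrix $\bH$ with its $(a,b)$ and $(b,a)$ entries replaced by $x\in\RR$, and define
\[
\Gamma(z)=\max_{a,b,i,j}\ \sup_{x\in\RR}\big|(\bH^{ab,x}-z)^{-1}_{ij}\big|.
\]
In particular, $\max_{i,j}|G_{ij}(z)|\le\Gamma(z)$.

\begin{thm}\label{local}
Fix $\kappa\in(0,1)$. There are $c,C>0$, depending only on $\kappa,\varepsilon,c_1,C_1,C_2$, such that the following holds with probability at least $1-Ce^{-c\ell}$. There are at most $2N^{1-\delta}$ deviant indices, and for every $z\in\DD_\kappa$,
\begin{equation}\label{localbounds}
\Gamma(z)\le C,\qquad |m_{\bH}-m|\le C\ell^2\Psi,\qquad \max_{i\text{ typical}}\ \max_j|G_{ij}-\one_{i=j}m|\le C\ell^2\Psi.
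\end{equation}
\end{thm}

This contains Theorems 1.8 and 1.11 of \cite{A}, where $N\eta\ge(\log N)^{8\log\log N}$ and the exceptional probability is $CN^{-c\log\log N}$. It also gives Corollary 1.12 there.

\begin{cor}
With probability at least $1-Ce^{-c\ell}$, every unit eigenvector $v$ of $\bH$ with eigenvalue $\lambda\in[\kappa-2,2-\kappa]$ satisfies $\|v\|_\infty\le C(\log N)^5N^{-1/2}$.
\end{cor}

\begin{proof}
The spectral theorem gives $|v_j|^2\le\eta_0\Im G_{jj}(\lambda+\ii\eta_0)\le C\eta_0$.
\end{proof}

Throughout, $N$ is large, and the constants $c,C>0$ may change from line to line. They depend only on $\kappa$ and the parameters in Definition \ref{wigner}, and in Section \ref{Universality} also on the test function. An event holds with \emph{very high probability} if it fails with probability at most $Ce^{-c\ell}$. This property is preserved by intersections of $N^C$ events for which it holds uniformly.

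\section{Outline of the Proof of the Local Semicircle Law}\label{Outline}

\subsection{Resolvent Identities}

For a set of indices $T$, let $\bH^{(T)}$ be $\bH$ with the rows and columns in $T$ deleted, and let $\bG^{(T)}$ be its resolvent. The subscript $TT$ denotes the block indexed by $T\times T$. The following identities are standard; see \cite[Chapters 7 and 8]{EY}.

\begin{lem}
For any real symmetric matrix $\bH$, we have $\|\bG\|\le\eta^{-1}$ and
\begin{gather}
\bG_{TT}=(\bH_{TT}-z-\bY)^{-1},\qquad\text{where }\ Y_{pq}=\sum_{j,k\notin T}h_{pj}G^{(T)}_{jk}h_{kq};\label{schur}\\
G_{ij}=-G_{ii}\sum_{k\ne i}h_{ik}G^{(i)}_{kj},\qquad G_{jj}-G_{jj}^{(i)}=\frac{G_{ij}^2}{G_{ii}}\qquad(j\ne i);\label{minor}\\
\sum_j|G_{ij}|^2=\frac{\Im G_{ii}}{\eta}.\label{ward}
\end{gather}
\end{lem}

We need two consequences. First, \eqref{minor} and \eqref{ward} give
\begin{equation}\label{trace}
\big|\Tr\bG-\Tr\bG^{(i)}\big|\le|G_{ii}|+\sum_{j\ne i}\big|G_{jj}-G^{(i)}_{jj}\big|=\sum_j\frac{|G_{ij}|^2}{|G_{ii}|}\le\frac1\eta.
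\end{equation}
Second, applying \eqref{schur} to $\bH^{ii,x}$, with $T$ the complement of $\{i\}$, shows that $(\bH^{ii,x}-z)^{-1}_{jk}\to G^{(i)}_{jk}$ as $x\to\infty$. Hence
\begin{equation}\label{minorgamma}
\max_{j,k\ne i}\big|G^{(i)}_{jk}\big|\le\Gamma(z).
\end{equation}
Finally, the formula $m=(-z+\sqrt{z^2-4})/2$ provides $\theta=\theta(\kappa)>0$ such that, for $|E|\le2-\kappa$,
\begin{equation}\label{mfacts}
|m|\le1,\qquad|1-m^2|\ge\theta,\qquad\text{and}\qquad\Im m\ge2\theta\ \text{ if }\eta\le10.
\end{equation}

\subsection{The Argument}

Set $v_i=G_{ii}-m$ and $\Lambda=N^{-1}\sum_i|v_i|$. We work at one value of $z$ at a time. In Section \ref{Bounding} we show that $\Lambda\le\theta$ forces $\Gamma\le C$. In Section \ref{Typical} we show that, when $\Gamma\le C$, the usual self-consistent equation holds in every typical row. The deviant rows are few and their $v_i$ are bounded, so they contribute $O(N^{-\delta})$ to any average. In Section \ref{ProofLocal} we deduce that $\Lambda\le C(\Lambda^2+\ell^2\Psi)$ and conclude by continuity in $z$.

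\section{Bounding the Resolvent Entries}\label{Bounding}

A positive quadratic form in heavy-tailed variables may have a heavy upper tail. The next lemma shows that its lower tail is nevertheless exponentially small.

\begin{lem}\label{smallball}
Let $X\in\RR^n$ have independent centered coordinates with $c_1\le\EE[X_j^2]\le C_1$ and $\EE[|X_j|^{2+\varepsilon}]\le C_2$. There are $c_*,C>0$, independent of $n$, such that every deterministic real symmetric matrix $0\le\bP\le1$ satisfies
\[
\PP\big[\langle X,\bP X\rangle\le c_*\Tr\bP\big]\le Ce^{-c_*\Tr\bP/2}.
\]
\end{lem}

\begin{proof}
Since $|e^{\ii y}-1-\ii y+y^2/2|\le|y|^{2+\varepsilon}$, there is a constant $u_0>0$ such that $|\EE[e^{\ii uX_j}]|\le e^{-c_1u^2/4}$ for $|u|\le u_0$. Put $\psi(u)=\min\{|u|,(u_0-|u|)_+\}$. Then $\psi$ is $1$-Lipschitz, and $|\EE[e^{\ii uX_j}]|\le e^{-c_1\psi(u)^2/4}$ for all real $u$. If $g$ is a standard Gaussian vector independent of $X$, then
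\begin{equation}\label{laplace}
\EE\big[e^{-\langle X,\bP X\rangle/2}\big]=\EE\big[e^{\ii\langle X,\bP^{1/2}g\rangle}\big]\le\EE\big[e^{-c_1f(g)^2/4}\big],\qquad f(g)=\Big(\sum_j\psi\big((\bP^{1/2}g)_j\big)^2\Big)^{1/2}.
\end{equation}
The coordinate $(\bP^{1/2}g)_j$ is Gaussian with variance $P_{jj}\le1$, and $\psi(u)=|u|$ for $|u|\le u_0/2$. Therefore
\[
\EE[f^2]\ge\sum_jP_{jj}\,\EE\big[g_1^2\one_{|g_1|\le u_0/2}\big]=c\Tr\bP.
\]
The function $f$ is $1$-Lipschitz because $\|\bP\|\le1$. The Gaussian Poincar\'e and concentration inequalities \cite[Theorems 3.20 and 5.6]{BLM} thus give $\Var f\le1$ and $\PP[f\le\EE f/2]\le e^{-(\EE f)^2/8}$. In particular $(\EE f)^2\ge c\Tr\bP-1$. So the expectations in \eqref{laplace} are at most
\[
e^{-c_1(\EE f)^2/16}+e^{-(\EE f)^2/8}\le Ce^{-c_*\Tr\bP}
\]
for some $c_*>0$, and Markov's inequality completes the proof.
\end{proof}

\begin{prop}\label{bounded}
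There is a constant $K\ge1$ such that, for each $z\in\DD_\kappa$, the following holds with very high probability: if $|m_{\bH}(z)-m(z)|\le\theta$, then $\Gamma(z)\le K$.
\end{prop}

\begin{proof}
Since $\Gamma\le\eta^{-1}$, we may assume $\eta\le1$. Fix a set $T$ of four indices, and define
\[
\bP=\eta\Im\bG^{(T)}=\eta^2\big((\bH^{(T)}-E)^2+\eta^2\big)^{-1},\qquad X_p=(\sqrt Nh_{pj})_{j\notin T},\qquad u_p=\bP^{1/2}X_p\qquad(p\in T).
\]
Then $0\le\bP\le1$, and the four vectors $X_p$ are independent of each other and of $\bH^{(T)}$. Let $\mathcal E_T$ be the event $\{\Tr\bP\ge\theta N\eta-4\}$, which depends only on $\bH^{(T)}$. By \eqref{mfacts} and four applications of \eqref{trace}, it contains the event $\{|m_{\bH}-m|\le\theta\}$.

Let $\Pi_p$ be the orthogonal projection onto the orthogonal complement of $\{u_q:q\in T\setminus\{p\}\}$. Then $\|\Pi_pu_p\|^2=\langle X_p,\bP_pX_p\rangle$, where $\bP_p=\bP^{1/2}\Pi_p\bP^{1/2}$. The matrix $\bP_p$ does not depend on $X_p$, and it satisfies $0\le\bP_p\le1$. On $\mathcal E_T$ we also have $\Tr\bP_p\ge\Tr\bP-3\ge\theta N\eta/2$. Applying Lemma \ref{smallball} conditionally on $\bH^{(T)}$ and the other three vectors gives
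\[
\PP\Big[\mathcal E_T\cap\big\{\|\Pi_pu_p\|^2\le c_*\theta N\eta/2\big\}\Big]\le Ce^{-cN\eta}.
\]
With very high probability, none of these events occurs, for any $T$ and $p\in T$. Assume this, and assume $|m_{\bH}-m|\le\theta$.

The matrix $\bY$ in \eqref{schur} satisfies $\Im Y_{pq}=(N\eta)^{-1}\langle u_p,u_q\rangle$. A unit vector $\alpha\in\RR^T$ has some coordinate with $\alpha_p^2\ge1/4$, so
\[
\langle\alpha,(\Im\bY)\alpha\rangle=\frac1{N\eta}\Big\|\sum_{q\in T}\alpha_qu_q\Big\|^2\ge\frac{\alpha_p^2\|\Pi_pu_p\|^2}{N\eta}\ge\frac{c_*\theta}8.
\]
Thus $\Im\bY\ge c_*\theta/8$. It follows that $\|(\mathbf A-z-\bY)^{-1}\|\le8/(c_*\theta)$ for \emph{every} real symmetric $4\times4$ matrix $\mathbf A$. Given $a,b,i,j$, choose $T$ containing them. Replacing $h_{ab}$ by $x$ changes $\bH_{TT}$ but not $\bY$, so \eqref{schur} yields $|(\bH^{ab,x}-z)^{-1}_{ij}|\le8/(c_*\theta)$ for all $x$.
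\end{proof}

\section{Typical and Deviant Indices}\label{Typical}

In this section we count the deviant rows and derive the self-consistent equation in the typical ones. Both arguments use that, by \textbf{A3},
\begin{equation}\label{tail}
\EE\big[|h_{ij}|^p\one_{|h_{ij}|>N^{-\delta}}\big]\le N^{3\delta}\,\EE\big[|h_{ij}|^{2+\varepsilon}\big]\le C_2N^{-1-2\delta}\qquad(p=0,1,2).
\end{equation}

\begin{lem}\label{few}
With very high probability, there are at most $2N^{1-\delta}$ deviant indices.
\end{lem}

\begin{proof}
Let $Z$ count the pairs $i\le j$ with $|h_{ij}|>N^{-\delta}$. Independence and \eqref{tail} give $\EE[e^Z]\le\exp(2C_2N^{1-2\delta})$, so $Z\le N^{1-\delta}$ with very high probability. There are at most $2Z$ deviant indices.
\end{proof}

\begin{lem}\label{rows}
For each $z\in\DD_\kappa$, the following holds with very high probability: if $\Gamma(z)\le K$, then for every typical $i$ and every $j\ne i$,
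\begin{equation}\label{selfconsistent}
|G_{ij}|\le C\ell\Psi,\qquad\Big|\frac1{G_{ii}}+z+\sum_ks_{ik}G_{kk}\Big|\le C\ell^2\Psi.
\end{equation}
\end{lem}

\begin{proof}
Fix $i$, condition on $\bH^{(i)}$, and write $R_{jk}=G^{(i)}_{jk}$. By \eqref{minorgamma}, we need only consider realizations of $\bH^{(i)}$ with $\max|R_{jk}|\le K$. For these, \eqref{ward} gives $N^{-1}\sum_k|R_{jk}|^2\le K/(N\eta)$. For $k\ne i$ set
\[
x_k=h_{ik}\one_{|h_{ik}|\le N^{-\delta}},\qquad y_k=N^\delta(x_k^2-s_{ik}).
\]
By \textbf{A1}, \eqref{tail}, and the bound $x_k^4\le N^{-2\delta}h_{ik}^2$, each of these two families satisfies the hypothesis \eqref{ldhyp} of Lemma \ref{bernstein} in the appendix. Let $L_j=\sum_{k<j}R_{jk}x_k$, where sums involving $R$ omit the index $i$. That lemma gives, with very high probability and for all $j\ne i$,
\begin{equation}\label{linear}
\Big|\sum_kR_{jk}x_k\Big|\le C'\ell\Psi,\qquad|L_j|\le C'\ell\Psi,\qquad\Big|\sum_kR_{kk}y_k\Big|\le C'\ell,
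\end{equation}
for a constant $C'$. Apply it once more to the $x_j$, with the coefficients $L_j\one_{|L_j|\le C'\ell\Psi}$ and $\alpha=\beta=C'\ell\Psi$. This shows that $|\sum_jL_jx_j|\le C\ell^2\Psi$ with very high probability. Therefore
\begin{equation}\label{quadratic}
\sum_{j,k}x_jR_{jk}x_k-\sum_ks_{ik}R_{kk}=2\sum_jL_jx_j+N^{-\delta}\sum_kR_{kk}y_k=O(\ell^2\Psi).
\end{equation}

Now suppose that $i$ is typical and $\Gamma\le K$. Then $x_k=h_{ik}$ for all $k\ne i$, and $|h_{ii}|\le N^{-\delta}$. The first bound in \eqref{selfconsistent} follows from \eqref{minor} and \eqref{linear}. By \eqref{trace} and \textbf{A1}, the sums $\sum_{k\ne i}s_{ik}R_{kk}$ and $\sum_ks_{ik}G_{kk}$ differ by at most $C_1/(N\eta)$. So the second bound follows from \eqref{quadratic} and \eqref{schur} with $T=\{i\}$. A union bound over $i$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{ProofLocal}

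Let $\bS=\{s_{ij}\}$, and write $\|v\|_1=N^{-1}\sum_i|v_i|$ for $v\in\mathbb C^N$. The usual stability estimate is elementary in this norm.

\begin{lem}\label{stability}
For all $z\in\DD_\kappa$ and $v\in\mathbb C^N$, we have $\|v\|_1\le C\|v-m^2\bS v\|_1$.
\end{lem}

\begin{proof}
Put $r=v-m^2\bS v$ and $[v]=N^{-1}\sum_iv_i$. Averaging the coordinates of $r$ and using \textbf{A2} and \eqref{mfacts}, we find
\[
\theta\,\big|[v]\big|\le\|r\|_1+C_1N^{-\varepsilon}\|v\|_1.
\]
Next write $(\bS v)_i=c_1[v]+\sum_j(s_{ij}-c_1/N)v_j$. The coefficients in the last sum are positive by \textbf{A1}, so \textbf{A2} gives
\[
\|v\|_1\le\|r\|_1+\|\bS v\|_1\le\|r\|_1+\big|[v]\big|+(1-c_1+C_1N^{-\varepsilon})\|v\|_1.
\]
Inserting the first estimate into the second proves the lemma for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\mathbb L\subset\DD_\kappa$ be an $N^{-4}$-net with at most $N^{10}$ points. We work on the event, of very high probability, on which the conclusion of Lemma \ref{few} holds and those of Proposition \ref{bounded} and Lemma \ref{rows} hold at every point of $\mathbb L$. Recall that $v_i=G_{ii}-m$ and $\Lambda=\|v\|_1$. Thus $|m_{\bH}-m|\le\Lambda$ and $|(\bS v)_i|\le C_1\Lambda$.

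Suppose that $z\in\mathbb L$ and $\Lambda(z)\le\theta$. Then $\Gamma(z)\le K$. For typical $i$, \eqref{selfconsistent} and \textbf{A2} give $m^{-1}-G_{ii}^{-1}=(\bS v)_i+O(\ell^2\Psi)$. Multiplying by $mG_{ii}$, we obtain
\begin{equation}\label{vi}
v_i=mG_{ii}(\bS v)_i+O(\ell^2\Psi)=m^2(\bS v)_i+O\big(|v_i|\Lambda+\ell^2\Psi\big).
\end{equation}
For the at most $2N^{1-\delta}$ deviant indices we use only $|v_i-m^2(\bS v)_i|\le C$. Averaging over $i$ and applying Lemma \ref{stability} yields $\Lambda\le C_3(\Lambda^2+\ell^2\Psi)$ for a constant $C_3$. With $\theta'=\min\{\theta,1/(2C_3)\}$, we conclude that for $z\in\mathbb L$,
\begin{equation}\label{dichotomy}
\Lambda\le\theta'\quad\Longrightarrow\quad\Lambda\le2C_3\ell^2\Psi\le\theta'/4.
\end{equation}

The functions $G_{ij}$, $m$, $\Gamma$, $\Lambda$, and $\Psi$ are $2N^2$-Lipschitz on $\DD_\kappa$. Hence \eqref{dichotomy} shows that $\Lambda$ never takes the value $\theta'/2$ on $\DD_\kappa$. This domain is connected, and $\Lambda\le2/N$ when $\eta=N$. So $\Lambda<\theta'/2$ throughout $\DD_\kappa$.

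At every point of $\mathbb L$ we therefore have $\Gamma\le K$ and $\Lambda\le C\ell^2\Psi$. The last bound in \eqref{localbounds} then follows from the first equality in \eqref{vi} if $j=i$, and from \eqref{selfconsistent} if $j\ne i$. The Lipschitz property extends \eqref{localbounds} from $\mathbb L$ to $\DD_\kappa$.
\end{proof}

\section{Universality of Local Statistics}\label{Universality}

We now prove Theorems \ref{gaps} and \ref{correlations} together. Their hypotheses remain valid when $\kappa$ and $\varepsilon$ are decreased, so we assume $\kappa,\varepsilon\le1/2$. For $x\in\RR^N$, define
\begin{align*}
\phi_{\mathrm{gap}}(x)&=F\big(N(x_i-x_{i+j_1}),\dots,N(x_i-x_{i+j_k})\big),\\
\phi_{\mathrm{cor}}(x)&=\sum_{i_1,\dots,i_k\text{ distinct}}F\big(N(x_{i_1}-E_0),\dots,N(x_{i_k}-E_0)\big).
\end{align*}
For any random real symmetric matrix $\bM$,
\begin{equation}\label{corsum}
\EE\big[\phi_{\mathrm{cor}}(\lambda(\bM))\big]=\frac{N!}{N^k(N-k)!}\int_{\RR^k}F(a)\,p^{(k)}_{\bM}\Big(E_0+\frac{a_1}N,\dots,E_0+\frac{a_k}N\Big)\,da.
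\end{equation}
The prefactor tends to $1$, and the constant $\rsc(E_0)$ in Theorem \ref{correlations} can be absorbed into $F$. So it suffices to show that
\begin{equation}\label{goal}
\EE\big[\phi(\lambda(\bH))\big]-\EE\big[\phi(\lambda(\bW))\big]\to0\qquad\text{for }\phi\in\{\phi_{\mathrm{gap}},\phi_{\mathrm{cor}}\}.
\end{equation}

Set $\omega=\varepsilon/20$ and $t=N^{\omega-1}$. Take $\bW$ independent of $\bH$, and for $0\le u\le t$ define
\[
\bV_u=\Big\{\sqrt{1-u\sigma_{ab}/s_{ab}}\;h_{ab}\Big\},\qquad\bH_u=\bV_u+\sqrt u\,\bW.
\]
The entries of $\bH_u$ have variances $s_{ab}$, and those of $\bV_u$ have variances $s_{ab}-u\sigma_{ab}$. Since $t\le N^{-\varepsilon}$, both are generalized Wigner matrices, with the same $\varepsilon$ and with constants independent of $u$.

\begin{definition}
Given a constant $C_0$, we call a real symmetric matrix $\bM$ \emph{regular} if, for all $z\in\DD_{\kappa/2}$,
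\[
|m_{\bM}(z)-m(z)|\le C_0\ell^2\Psi(z)\qquad\text{and}\qquad\max_{p,q}\big|(\bM-z)^{-1}_{pq}\big|\le C_0.
\]
\end{definition}

The matrices $\bH_u$ and $\bH_u^{ab,x}$ agree once row and column $a$ are deleted, so by \eqref{trace} their Stieltjes transforms differ by at most $2/(N\eta)$. By Theorem \ref{local}, we can thus fix $C_0$ so that, for each $u\in[0,t]$,
\begin{equation}\label{allregular}
\text{with very high probability, $\bV_u$, $\bH_u$, and all the matrices $\bH_u^{ab,x}$ are regular.}
\end{equation}

Let $I=[\kappa/2-2,2-\kappa/2]$, and from now on let $\theta=\theta(\kappa/2)$. If $\bM$ is regular, $E\in I$, and $\eta_0\le\eta\le10$, then \eqref{mfacts} gives
\begin{equation}\label{count}
\theta\le\Im m_{\bM}(z)\le2,\qquad\#\{j:|\lambda_j-E|\le\eta\}\le2N\eta\Im m_{\bM}(z)\le4N\eta.
\end{equation}
Along any sequence of regular matrices, the Stieltjes transforms converge to $m$ on an open set, so the empirical spectral measures converge weakly to $\rsc$. Since $\rsc\le1/\pi$, for large $N$ every regular matrix satisfies
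\begin{equation}\label{inbulk}
\lambda_j\in I\qquad\text{whenever }\ \kappa N/2\le j\le(1-\kappa/2)N.
\end{equation}

\subsection{Universality Under Gaussian Perturbations}

Let $\bV$ be a deterministic real symmetric matrix. The equation $m_t(z)=m_{\bV}(z+tm_t(z))$ has a unique solution with positive imaginary part. It is the Stieltjes transform of a continuous probability density $\rho_t$, the free convolution of the spectral measure of $\bV$ with a semicircle law \cite{B}. Let $\gamma_{i,t}$ and $\gamma_i$ be the $(i/N)$-quantiles of $\rho_t$ and $\rsc$, respectively. We quote the following results. They are stated in \cite{LY,LSY} for diagonal $\bV$, which is no restriction because $\bW$ is orthogonally invariant.

\begin{prop}[{\cite[Theorem 2.5]{LY}, \cite[Theorem 2.2]{LSY}}]\label{dbm}
Fix $\nu,c,C>0$, and suppose that $r\ge N^{\nu-1}$, $R\le N^{-\nu}$, and $N^\nu r\le t\le N^{-\nu}R^2$. Let $\bV=\bV_N$ be deterministic, with $\|\bV\|\le N^C$ and $c\le\Im m_{\bV}(E+\ii\eta)\le C$ for $|E|\le R$ and $r\le\eta\le10$. Set $\bM=\bV+\sqrt t\,\bW$, and fix $f\in\mathcal C_0^\infty(\RR^k)$.
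\begin{enumerate}
\item If $i\in[\kappa N,(1-\kappa)N]$ and $|\gamma_{i,t}|<R/2$, then
\[
\EE\big[f\big(\rho_t(\gamma_{i,t})\,\mathbf g(\bM)\big)\big]-\EE\big[f\big(\rsc(\gamma_i)\,\mathbf g(\bW)\big)\big]\to0.
\]
\item We have
\[
\int_{\RR^k}f\big(\rho_t(0)a\big)\,p_{\bM}^{(k)}(a/N)\,da-\int_{\RR^k}f\big(\rsc(0)a\big)\,p_{\bW}^{(k)}(a/N)\,da\to0.
\]
\end{enumerate}
\end{prop}

\begin{prop}\label{perturbed}
The convergence \eqref{goal} holds with $\bH_t$ in place of $\bH$.
\end{prop}

\begin{proof}
By \eqref{allregular} and the bound $\EE[\Tr\bV_t^2]\le C_1N$, the matrix $\bV_t$ is regular and has norm at most $N^{k+1}$ outside an event of probability $O(N^{-2k-1})$. That event is negligible, since $|\phi|\le CN^k$. We condition on $\bV_t=\bV$, where $\bV$ has these two properties. The limits below hold along every sequence of such $\bV$, and hence uniformly in $\bV$.

We first compare $\rho_t$ with $\rsc$. Let $|E|\le2-3\kappa/4$ and $0<\eta\le1$, and put $\zeta=z+tm_t(z)$. Then $m_t(z)=m_{\bV}(\zeta)$ and $\Im\zeta\ge t\Im m_{\bV}(\zeta)$, which means that
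\begin{equation}\label{subordination}
\frac1N\sum_j\frac1{|\lambda_j(\bV)-\zeta|^2}\le\frac1t.
\end{equation}
By Cauchy--Schwarz, $|\zeta-z|=t|m_{\bV}(\zeta)|\le\sqrt t$, so $\Re\zeta\in I$. If $\Im\zeta\le\theta t/2$, then by \eqref{count} the left side of \eqref{subordination} is at least $(\theta t/2)^{-1}\Im m_{\bV}(\Re\zeta+\ii\theta t/2)\ge2/t$, which is impossible. Thus $\Im\zeta>\theta t/2$, and $\zeta\in\DD_{\kappa/2}$. Since $\bV$ is regular and $m$ is Lipschitz on $\{\Re z\in I,\ \Im z>0\}$,
\[
|m_t(z)-m(z)|\le C_0\ell^2\Psi(\zeta)+C\sqrt t\le N^{-\omega/3}.
\]
Letting $\eta\to0$ gives $|\rho_t(E)-\rsc(E)|\le N^{-\omega/3}$. The estimate also shows that $\rho_t\to\rsc$ weakly, so $\gamma_{i,t}-\gamma_i\to0$. Note that $|\gamma_i|\le2-\kappa$. By \eqref{count}, Proposition \ref{dbm} applies to both $\bV-\gamma_{i,t}$ and $\bV-E_0$, with $\nu=\omega/2$, $r=N^{\nu-1}$, and $R=N^{-\omega}$.

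For gaps, it suffices to consider subsequences along which $\gamma_i$ converges. Then $\rho_t(\gamma_{i,t})$ and $\rsc(\gamma_i)$ have the same limit $\rho>0$. Apply the first part of Proposition \ref{dbm} to $\bV-\gamma_{i,t}$, with $f=F(\cdot/\rho)$. Both rescaled test functions converge uniformly to $F$, which proves the claim for $\phi_{\mathrm{gap}}$.

For correlation functions, apply the second part to $\bV-E_0$, with $f=F(\cdot/\rsc(E_0))$. Put $\tau=\rho_t(E_0)/\rsc(E_0)=1+O(N^{-\omega/3})$. By \eqref{corsum}, the conditional expectation of $\phi_{\mathrm{cor}}(\lambda(\bH_t))$, with $F(\tau\,\cdot)$ in place of $F$, equals $b_N+o(1)$, where $b_N$ depends only on $N$, $F$, and $E_0$. Replacing $\tau$ by $1$ changes this statistic by $O(\ell^{5k}N^{-\omega/3})$ if $\bH_t$ is regular, by \eqref{count}, and by $O(N^k)$ otherwise. Averaging over $\bV$ and using \eqref{allregular}, we get $\EE[\phi_{\mathrm{cor}}(\lambda(\bH_t))]=b_N+o(1)$. This applies in particular when $\bH$ is a GOE matrix, in which case $\bH_t$ is one too. Subtracting the two statements proves the claim for $\phi_{\mathrm{cor}}$.
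\end{proof}

\subsection{Continuity Estimates}

Let $\bX_{ab}$ be the matrix with ones at $(a,b)$ and $(b,a)$ and zeros elsewhere, and let $\partial_{ab}$ denote differentiation in the direction $\bX_{ab}$.

\begin{lem}\label{continuity}
Let $\Phi$ be a smooth function of a real symmetric matrix, with $\partial^r_{ab}\Phi$ bounded for all $a,b$ and $0\le r\le3$. Put $\Xi_{ab}(u)=\sup_{x\in\RR}\max_{r\in\{2,3\}}|\partial_{ab}^r\Phi(\bH_u^{ab,x})|$. Then
\[
\big|\EE[\Phi(\bH_t)]-\EE[\Phi(\bH)]\big|\le CtN^{1-\varepsilon/2}\sup_{0\le u\le t}\max_{a,b}\EE[\Xi_{ab}(u)].
\]
\end{lem}

\begin{proof}
Fix $u\in(0,t]$ and $a\le b$. Let $h$ be the $(a,b)$ entry of $\bH_u$, let $f(x)=\Phi(\bH_u^{ab,x})$, and drop the subscripts $ab$. Direct differentiation gives
\[
\frac{dh}{du}=\frac1{2(1-u\sigma/s)}\Big(\frac w{\sqrt u}-\frac{\sigma h}s\Big).
\]
After Gaussian integration by parts in $w$, the contribution of this entry to $\frac d{du}\EE[\Phi(\bH_u)]$ is
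\begin{equation}\label{stein}
\frac{\sigma}{2(1-u\sigma/s)}\,\EE\big[f''(h)-s^{-1}hf'(h)\big].
\end{equation}
For every real $x$ we have $|f''(x)-f''(0)|\le\Xi\min\{2,|x|\}\le2\Xi|x|^\varepsilon$. Consequently,
\[
f''(h)-s^{-1}hf'(h)=(1-s^{-1}h^2)f''(0)-s^{-1}hf'(0)+O\big(\Xi|h|^\varepsilon+\Xi s^{-1}|h|^{2+\varepsilon}\big).
\]
The variable $h$ is centered, has variance $s$, and is independent of $(f,\Xi)$. So the first two terms have mean zero, and by \textbf{A1} and \textbf{A3} the last has mean $O(N^{-\varepsilon/2}\EE[\Xi])$. Since $\sigma\le2/N$, summing \eqref{stein} over $a\le b$ and integrating in $u$ proves the lemma.
\end{proof}

To apply this lemma we need smooth substitutes for the eigenvalues. Set $\eta_1=N^{-1-\omega}$ and $Q=\eta_0/\eta_1=\ell^5N^\omega$. Fix a smooth function $\chi:\RR\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. For a real symmetric matrix $\bM$, define
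\begin{gather*}
n(E)=\sum_p\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_p}{\eta_1}\Big)=-\frac1\pi\Im\Tr\log(\bM-E-\ii\eta_1),\\
\widetilde\lambda_j(\bM)=\min I+\int_I\chi\big(j-n(E)\big)\,dE.
\end{gather*}
These are smooth functions of $\bM$. Let $\lambda_j^*$ denote the point of $I$ closest to $\lambda_j$.

\begin{lem}\label{smoothing}
Let $1\le j\le N$ and $1\le r\le3$. For every $\bM$ we have $|\partial_{ab}^r\widetilde\lambda_j|\le C\eta_1^{-r}$. If $\bM$ is regular, then
\[
N|\widetilde\lambda_j-\lambda_j^*|\le\ell^6N^{-\omega},\qquad N|\partial^r_{ab}\widetilde\lambda_j|\le CQ^{2r}.
\]
\end{lem}

\begin{proof}
In this proof $\bG$ denotes the resolvent of $\bM$, and $E\in I$. Differentiating the logarithm gives
\begin{equation}\label{nderivative}
|\partial_{ab}^rn(E)|=\frac{(r-1)!}\pi\Big|\Im\Tr\big[\big(\bG(E+\ii\eta_1)\bX_{ab}\big)^r\big]\Big|\le C\max_{p,q}|G_{pq}(E+\ii\eta_1)|^r.
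\end{equation}
This implies the first claim. Assume from now on that $\bM$ is regular.

Let $\Delta=\ell^6\eta_1$. At most $4\ell^5$ eigenvalues lie within $\eta_0$ of $E$, by \eqref{count}. Using \eqref{count} again on the dyadic scales between $\eta_0$ and $1$, we find
\[
\sum_{p:\,|\lambda_p-E|\ge\Delta}\frac{\eta_1}{\pi|\lambda_p-E|}\le C\Big(\frac{\ell^5\eta_1}\Delta+N\eta_1\log N\Big)\le\frac13.
\]
The $p$-th summand of $n(E)$ lies in $[0,1]$ and differs from $\one_{\lambda_p\le E}$ by at most $\eta_1/(\pi|\lambda_p-E|)$. Hence $n(E)\ge j-1/3$ if $E\ge\lambda_j+\Delta$, and $n(E)\le j-2/3$ if $E\le\lambda_j-\Delta$. The integrand defining $\widetilde\lambda_j$ equals $0$ in the first case and $1$ in the second. Therefore $|\widetilde\lambda_j-\lambda_j^*|\le\Delta$.

For the derivatives, we pass from $\eta_0$ to $\eta_1$ by monotonicity (compare \cite[Lemma 2.1]{BKY}). The function $y\Im G_{pp}(E+\ii y)$ increases with $y$. So for $y\le\eta_0$, Cauchy--Schwarz and \eqref{ward} give
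\[
|\partial_yG_{pq}(E+\ii y)|\le y^{-1}\max_{p'}\Im G_{p'p'}(E+\ii y)\le C_0\eta_0y^{-2}.
\]
Integrating over $[\eta_1,\eta_0]$ yields $|G_{pq}(E+\ii\eta_1)|\le C_0Q$. By \eqref{nderivative}, it follows that $|\partial_{ab}^r\chi(j-n(E))|\le CQ^r$. This derivative vanishes unless $j-n(E)\in[1/3,2/3]$. Since $y^{-1}\Im m_{\bM}(E+\ii y)$ decreases with $y$,
\[
n'(E)=\frac N\pi\Im m_{\bM}(E+\ii\eta_1)\ge\frac N{\pi Q}\Im m_{\bM}(E+\ii\eta_0)\ge\frac{\theta N}{\pi Q}.
\]
So the set of such $E\in I$ has measure at most $CQ/N$, and $N|\partial_{ab}^r\widetilde\lambda_j|\le CQ^{r+1}\le CQ^{2r}$.
\end{proof}

\subsection{Comparing \texorpdfstring{$\bH$}{H} and \texorpdfstring{$\bH_t$}{Ht}}

\begin{proof}[Proof of Theorems \ref{gaps} and \ref{correlations}]
Let $\phi\in\{\phi_{\mathrm{gap}},\phi_{\mathrm{cor}}\}$, and set $\Phi(\bM)=\phi\big(\widetilde\lambda_1(\bM),\dots,\widetilde\lambda_N(\bM)\big)$. By the first claim of Lemma \ref{smoothing}, $\phi(\lambda(\bM))$ and $\partial^r_{ab}\Phi(\bM)$ are $O(N^{k+7})$ for every $\bM$ and $0\le r\le3$.

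Suppose that $\bM$ is regular. For $\phi_{\mathrm{gap}}$, the eigenvalues involved satisfy $\lambda_j=\lambda_j^*$, by \eqref{inbulk}. For $\phi_{\mathrm{cor}}$, note that $E_0$ is at distance at least $\kappa/2$ from the endpoints of $I$. By Lemma \ref{smoothing}, a tuple $(i_1,\dots,i_k)$ can then contribute to $\phi(\lambda(\bM))$, to $\Phi(\bM)$, or to a derivative of $\Phi$ at $\bM$ only if all of $\lambda_{i_1},\dots,\lambda_{i_k}$ lie within $\eta_0$ of $E_0$. These eigenvalues also satisfy $\lambda_j=\lambda_j^*$, and by \eqref{count} there are at most $(4\ell^5)^k$ such tuples. In both cases, Lemma \ref{smoothing} and the chain rule give
\begin{equation}\label{phibounds}
|\Phi(\bM)-\phi(\lambda(\bM))|\le C\ell^{5k+6}N^{-\omega},\qquad\max_{1\le r\le3}|\partial_{ab}^r\Phi(\bM)|\le C\ell^{5k}Q^6\le N^{7\omega}.
\end{equation}

By \eqref{allregular} and the polynomial bounds above, irregular matrices contribute $o(1)$ to each expectation that follows. The second bound in \eqref{phibounds} thus gives $\EE[\Xi_{ab}(u)]\le2N^{7\omega}$, and Lemma \ref{continuity} yields
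\[
\big|\EE[\Phi(\bH_t)]-\EE[\Phi(\bH)]\big|\le CN^{8\omega-\varepsilon/2}=CN^{-2\omega}.
\]
By the first bound in \eqref{phibounds}, it follows that $\EE[\phi(\lambda(\bH_t))]-\EE[\phi(\lambda(\bH))]\to0$. Together with Proposition \ref{perturbed}, this proves \eqref{goal}.
\end{proof}

\appendix

\section{A Large Deviation Estimate}

The following is a form of Bernstein's inequality for martingales. In Lemma \ref{rows} it takes the place of the high moment estimates of \cite[Lemma 3.8]{EKYY1} that are used in \cite{A}.

\begin{lem}\label{bernstein}
Let $y_1,\dots,y_n$, with $n\le N$, be independent real random variables such that, for a constant $A$,
\begin{equation}\label{ldhyp}
|y_j|\le AN^{-\delta},\qquad|\EE[y_j]|\le AN^{-1-\delta},\qquad\EE[y_j^2]\le AN^{-1}.
\end{equation}
Let each $a_j$ be a complex function of $y_1,\dots,y_{j-1}$. Suppose that $|a_j|\le\alpha$ and $N^{-1}\sum_j|a_j|^2\le\beta^2$ for deterministic $\alpha,\beta>0$. Then, with $C$ depending only on $A$,
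\[
\PP\Big[\Big|\sum_ja_jy_j\Big|>2\ell\,(\alpha N^{-\delta}+\beta)\Big]\le Ce^{-\ell}.
\]
\end{lem}

\begin{proof}
Let $\xi_j=\Re(\tau a_j)\,y_j/(\alpha N^{-\delta}+\beta)$, where $\tau\in\{\pm1,\pm\ii\}$. Since $|\xi_j|\le A$, we have $e^{\xi_j}\le1+\xi_j+e^A\xi_j^2$. Hence
\[
\EE\big[e^{\xi_j}\,\big|\,y_1,\dots,y_{j-1}\big]\le e^{b_j},\qquad\text{where }\ b_j=\frac AN+\frac{Ae^A|a_j|^2}{N\beta^2}.
\]
Successive conditioning gives $\EE[\exp\sum_j(\xi_j-b_j)]\le1$. Since $\sum_jb_j\le A+Ae^A$, Markov's inequality yields $\PP[\sum_j\xi_j>\ell]\le Ce^{-\ell}$. A union bound over the four values of $\tau$ proves the lemma.
\end{proof}

\end{document}
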